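\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\pd{\operatorname{pd}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\syz{\Omega}
\def\V{\mathrm{V}}
\def\eps{\varepsilon}

\begin{document}
\title{Computing approximated $\xi$-invariants by lifting homomorphisms to the ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D02, 13D07.}
\thanks{{\em Key words and phrases.} $\xi$-invariant, $\delta$-invariant, approximation, syzygy.}

\begin{abstract}
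Otake showed that the approximated $\xi$-invariants of a module over a commutative noetherian local ring can be read off from its Auslander--Bridger approximations, origin extensions and hulls of finite projective dimension. We give a short, self-contained proof of this theorem. Each of its three assertions follows directly from one elementary lifting lemma.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(R,\m,k)$ is a commutative noetherian local ring, all modules are finitely generated $R$-modules, and $n\ge0$ is an integer. We write $\mu(M)=\dim_k\Hom_R(M,k)$ for the minimal number of generators of a module $M$.

When $R$ is Gorenstein, Auslander and Buchweitz \cite{ABu} proved that each module $M$ has a maximal Cohen--Macaulay (MCM) approximation and a hull of finite projective dimension (FPD hull). Auslander \cite{AusM} defined $\delta(M)$ to be the rank of a maximal free summand of the minimal MCM approximation. He computed this number from an FPD hull, and he characterized its vanishing through maps to modules of finite projective dimension; see \cite[Chapter 11]{LW} for an account. Over an arbitrary ring $R$, the corresponding exact sequences are the following. They go back to Auslander and Bridger \cite{AB}, and we use the terminology of \cite{O}.

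\begin{dfn}
Let $M$ be a module.
\begin{enumerate}[\rm(1)]
\item An {\em $n$-AB approximation} of $M$ is an exact sequence $0\to Y\to X\to M\to0$ with $\pd Y\le n-1$ and $\Ext^i_R(X,R)=0$ for $1\le i\le n$. (For $n=0$ this means $Y=0$.) It is {\em minimal} if the image of $Y$ contains no nonzero direct summand of $X$.
\item An {\em $n$-origin extension} of $M$ is an exact sequence $0\to X\to M\oplus P\to Y\to0$ with $P$ free, $\pd Y\le n$ and $\Ext^i_R(X,R)=0$ for $1\le i\le n$.
\item An {\em $n$-FPD hull} of $M$ is an exact sequence $0\to M\to Y\to X\to0$ with $\pd Y\le n$ and $\Ext^i_R(X,R)=0$ for $1\le i\le n+1$.
\end{enumerate}
The modules admitting such sequences form the classes $\mathscr{A}_n(R)$, $\mathscr{E}_n(R)$ and $\mathscr{H}_n(R)$, respectively.
\end{dfn}

Martsinkovsky \cite{M1} introduced an invariant $\xi(M)$ that is defined over every $R$ and equals $\delta(M)$ in the Gorenstein case. Otake \cite{O} obtained it as the limit of the non-decreasing sequence of {\em approximated $\xi$-invariants} $\xi_n(M)=\dim_k\V_n(M)$, where
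$$
\V_n(M)=\{f\in\Hom_R(M,k)\mid \text{the $n$-th syzygy }\syz^nf\text{ factors through a free module}\}.
$$
The purpose of this paper is to give a simpler proof of his main theorem \cite[Theorem 1.4]{O}.

\begin{thm}[Otake; see Theorems \ref{approx}, \ref{origin} and \ref{hull}]\label{main}
Let $M$ be a module.
\begin{enumerate}[\rm(1)]
\item If $M\in\mathscr{A}_n(R)$ and $0\to Y\to X\to M\to0$ is a minimal $n$-AB approximation, then $\xi_n(M)$ is the rank of a maximal free summand of $X$.
\item If $M\in\mathscr{E}_n(R)$, then $\xi_n(M)=0$ if and only if $u\otimes_Rk=0$ for every homomorphism $u:M\to Z$ with $\pd Z\le n$.
\item If $M\in\mathscr{H}_n(R)$, then $\xi_n(M)=\mu(Y)-\mu(X)$ for every $n$-FPD hull $0\to M\to Y\to X\to0$.
\end{enumerate}
\end{thm}

The proof in \cite{O} obtains (1) from an adjunction involving the Auslander transpose and a numerical criterion for minimality. It then reduces (2) and (3) to (1). For (2) this requires the theory of morphisms represented by monomorphisms \cite{Omorp}; for (3) it requires torsionlessness of the minimal approximation and uniqueness of minimal hulls.

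We instead determine the space $\V_n(M)$ itself from whichever exact sequence is given. In each case, a map $f\in\V_n(M)$ is pulled back to a module on which $\Ext_R^i(-,R)$ vanishes for $1\le i\le n$, and there it lifts to a map $g$ into $R$. For (1) we observe that every such $g$ sends $Y$ into $\m$, for (2) we take the pushout along $g$, and for (3) we extend $g$ to a free module. The three arguments are independent of one another. They use only pushouts, the horseshoe lemma and basic properties of syzygies and Ext, and they never compare one approximation or hull with another.

Section 2 fixes notation and proves the lifting lemma. Section 3 proves Theorem \ref{main} and deduces the results of Auslander and Martsinkovsky. It ends with an example showing that $\mathscr{E}_n(R)$ cannot be replaced by $\mathscr{A}_n(R)$ in (2).

\section{Preliminaries}

Let $\eps:R\to k$ be the natural surjection. For a free resolution $F$ of $M$, the syzygy $\syz^nM$ is the cokernel of $F_{n+1}\to F_n$. Lifting a homomorphism $f:M\to N$ to resolutions gives $\syz^nf:\syz^nM\to\syz^nN$. This defines a functor $\syz^n$ on the stable category, whose morphisms are homomorphisms modulo those that factor through a free module. In particular, $\V_n(M)$ does not depend on the choices made, and $\V_0(M)\subset\V_n(M)$.

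\begin{rmk}\label{basic}
We shall use three direct consequences of the definition.
\begin{enumerate}[\rm(1)]
\item Let $u:L\to M$ and $f:M\to k$ be homomorphisms. If $f\in\V_n(M)$, then $fu\in\V_n(L)$ by functoriality. The converse holds if $\syz^nu$ is an isomorphism.
\item If $f:M\to k$ factors through a module $Z$ with $\pd Z\le n$, then $f\in\V_n(M)$, because $\syz^nZ$ is free.
\item A map from a free module to $k$ lifts along $\eps$, so $\V_0(X)=\{\eps g\mid g\in\Hom_R(X,R)\}$ for every module $X$. Write $X=X'\oplus R^{r}$, where $X'$ has no nonzero free summand. No map $X'\to R$ is surjective, so every such map has image in $\m$. Hence $\V_0(X)\cong\Hom_R(R^r,k)$ has dimension $r$.
\end{enumerate}
\end{rmk}

The next lemma is well known in stable module theory. In \cite[Lemma 4.2]{O} it is derived from \cite[Theorem 2.17]{AB}; we give the standard direct argument.

\begin{lem}\label{lift}
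Suppose that $\Ext_R^i(X,R)=0$ for $1\le i\le n$, and let $f:X\to N$ be a homomorphism. If $\syz^nf$ factors through a free module, then so does $f$. In particular,
$$
\V_n(X)=\V_0(X)=\{\eps g\mid g\in\Hom_R(X,R)\}.
$$
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n>0$, and take a commutative diagram with exact rows and with $F$ and $G$ free:
$$
\xymatrix@R-.7pc{
0\ar[r]&\syz X\ar[r]\ar[d]^{\syz f}&F\ar[r]\ar[d]^{f_0}&X\ar[r]\ar[d]^{f}&0\\
0\ar[r]&\syz N\ar[r]&G\ar[r]&N\ar[r]&0.
}
$$
We have $\Ext^i_R(\syz X,R)\cong\Ext_R^{i+1}(X,R)=0$ for $1\le i\le n-1$. By induction, $\syz f$ is a composite $\syz X\xrightarrow{a}Q\xrightarrow{b}\syz N$ with $Q$ free. Since $\Ext^1_R(X,Q)=0$, the map $a$ extends to $a':F\to Q$. Then $f_0-ba':F\to G$ vanishes on $\syz X$, so it induces a map $X\to G$. This map lifts $f$, because $b$ has image in $\syz N$.
\end{proof}

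\section{Approximations, extensions and hulls}

We begin with approximations. The fact that $\syz^np$ below is invertible is also used in the proof of \cite[Theorem 4.14]{O}.

\begin{thm}\label{approx}
Let $0\to Y\to X\xrightarrow{p}M\to0$ be a minimal $n$-AB approximation. Then $f\mapsto fp$ is an isomorphism $\V_n(M)\to\V_0(X)$. Hence $\xi_n(M)$ is the rank of a maximal free summand of $X$.
\end{thm}

\begin{proof}
Choose a free resolution of $Y$ that vanishes in degrees $\ge n$. The horseshoe lemma lifts $p$ to a map of free resolutions that is bijective in degrees $\ge n$, so $\syz^np$ is an isomorphism. By Remark \ref{basic}(1) and Lemma \ref{lift}, a map $f:M\to k$ lies in $\V_n(M)$ if and only if $fp\in\V_0(X)$.

As $p$ is surjective, it remains to show that for each $g:X\to R$ the map $\eps g$ factors through $p$, that is, $g(Y)\subset\m$. If not, then $g(y)=1$ for some $y\in Y$. This gives $X=Ry\oplus\Ker g$ with $0\ne Ry\subset Y$, contrary to minimality. The last assertion now follows from Remark \ref{basic}(3).
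\end{proof}

Over a Gorenstein ring, it is a familiar fact that a homomorphism vanishes in the singularity category of \cite{Buch} exactly when it factors through a module of finite projective dimension. The first assertion of the next theorem is an analogue of this for a fixed $n$. Its easy half, Remark \ref{basic}(2), is also the argument for the corresponding implication in \cite[Theorem 4.16]{O}.

\begin{thm}\label{origin}
Let $M\in\mathscr{E}_n(R)$. Then $\V_n(M)$ consists of the maps $M\to k$ that factor through a module of projective dimension at most $n$. Hence $\xi_n(M)=0$ if and only if $u\otimes_Rk=0$ for every $u:M\to Z$ with $\pd Z\le n$.
\end{thm}

\begin{proof}
Such maps lie in $\V_n(M)$ by Remark \ref{basic}(2). Conversely, let $f\in\V_n(M)$, and take an $n$-origin extension $0\to X\xrightarrow{j}M\oplus P\to Y\to0$. The map $(f,0)j$ lies in $\V_n(X)$ by Remark \ref{basic}(1), so Lemma \ref{lift} gives $g:X\to R$ with $(f,0)j=\eps g$. Form the pushout
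$$
\xymatrix@R-.7pc{
0\ar[r]&X\ar[r]^-{j}\ar[d]^{g}&M\oplus P\ar[r]\ar[d]&Y\ar[r]\ar@{=}[d]&0\\
0\ar[r]&R\ar[r]&Z\ar[r]&Y\ar[r]&0.
}
$$
The lower row shows that $\pd Z\le n$. By the universal property, $(f,0)$ and $\eps$ induce a map $Z\to k$, and $f$ factors through it.

The last assertion follows, since a map $u:M\to Z$ satisfies $u\otimes_Rk=0$ if and only if $hu=0$ for all $h:Z\to k$.
\end{proof}

For hulls, the formula of \cite[Proposition 4.17]{O} is the dimension count in a short exact sequence.

\begin{thm}\label{hull}
Every $n$-FPD hull $0\to M\to Y\to X\to0$ induces an exact sequence
$$
0\to\Hom_R(X,k)\to\Hom_R(Y,k)\to\V_n(M)\to0.
$$
Hence $\xi_n(M)=\mu(Y)-\mu(X)$.
\end{thm}

\begin{proof}
By Remark \ref{basic}(2), every map $Y\to k$ restricts to an element of $\V_n(M)$. Since $\Hom_R(-,k)$ is left exact, we only need to extend a given $f\in\V_n(M)$ to $Y$.

Take a surjection $q:F\to Y$ with $F$ free, and put $W=q^{-1}(M)$. Then $F/W\cong X$, so $\Ext^i_R(W,R)\cong\Ext^{i+1}_R(X,R)=0$ for $1\le i\le n$. By Remark \ref{basic}(1) and Lemma \ref{lift}, we have $f\circ q|_W=\eps g$ for some $g:W\to R$. Since $\Ext^1_R(X,R)=0$, the map $g$ extends to $g':F\to R$. Now $\eps g'$ agrees with $f\circ q|_W$ on $W$, and $W$ contains $\Ker q$. So $\eps g'$ induces a map $Y\to k$, whose restriction to $M=q(W)$ is $f$.
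\end{proof}

This completes the proof of Theorem \ref{main}. As in \cite{O}, the classical results are special cases.

\begin{cor}[Auslander \cite{AusM}, Martsinkovsky \cite{M1}]
Let $R$ be Gorenstein and let $M$ be a module.
\begin{enumerate}[\rm(1)]
\item One has $\delta(M)=\xi(M)$.
\item One has $\delta(M)=0$ if and only if $u\otimes_Rk=0$ for every $u:M\to Z$ with $\pd Z<\infty$.
\item One has $\delta(M)=\mu(Y)-\mu(X)$ for every FPD hull $0\to M\to Y\to X\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite{ABu}, there are exact sequences $0\to Y'\to X'\to M\to0$ and $0\to M\to Y\to X\to0$ in which $X,X'$ are MCM or zero and $Y,Y'$ have finite projective dimension. Splitting off common summands, we may take the first to be minimal.

Let $n>\dim R$. Finite projective dimensions are at most $\dim R$, and $\Ext^{i}_R(-,R)$ vanishes on MCM modules for $i>0$. So these sequences are an $n$-AB approximation and an $n$-FPD hull. With $F$ and $W$ as in the proof of Theorem \ref{hull}, the kernel of the surjection $M\oplus F\to Y$ is isomorphic to $W$, whence $M\in\mathscr{E}_n(R)$. Theorem \ref{main}(1) gives $\xi_n(M)=\delta(M)$ for all $n>\dim R$, which proves (1). The other assertions follow from Theorem \ref{main}(2) and (3).
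\end{proof}

\begin{rmk}
Theorem \ref{main}(2) can fail for modules in $\mathscr{A}_n(R)$. Let $R=k[[x,y]]/(x^2,xy)$ and $M=R/(y^2)$. Generators $e_1,\dots,e_r$ of $\Ext_R^1(M,R)$ define an extension $0\to R^r\to X\to M\to0$ with $\Ext^1_R(X,R)=0$, so $M\in\mathscr{A}_1(R)$.

The syzygy of the natural surjection $M\to k$ is the inclusion $(y^2)\to\m$. Since $y$ and $y^2$ have the same annihilator $(x)$, this inclusion factors as $(y^2)\to R\xrightarrow{y}\m$, where the first map sends $y^2$ to $y$. Thus $\xi_1(M)=1$.

On the other hand, $R$ has depth zero, so every module $Z$ of finite projective dimension is free. The image of any map $u:M\to Z$ is killed by $y^2\ne0$ and therefore lies in $\m Z$. Hence $u\otimes_Rk=0$.
\end{rmk}

\begin{thebibliography}{9}
\bibitem{AusM} {\sc M. Auslander}, Minimal Cohen--Macaulay approximations, unpublished manuscript.
\bibitem{AB} {\sc M. Auslander; M. Bridger}, Stable module theory, {\em Mem. Amer. Math. Soc.} {\bf 94} (1969).
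\bibitem{ABu} {\sc M. Auslander; R.-O. Buchweitz}, The homological theory of maximal Cohen--Macaulay approximations, {\em M\'em. Soc. Math. France (N.S.)} {\bf 38} (1989), 5--37.
\bibitem{Buch} {\sc R.-O. Buchweitz}, {\em Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.
\bibitem{LW} {\sc G. J. Leuschke; R. Wiegand}, {\em Cohen--Macaulay representations}, Math. Surveys Monogr. {\bf 181}, Amer. Math. Soc., 2012.
\bibitem{M1} {\sc A. Martsinkovsky}, New homological invariants for modules over local rings, I, {\em J. Pure Appl. Algebra} {\bf 110} (1996), 1--8.
\bibitem{Omorp} {\sc Y. Otake}, Morphisms represented by monomorphisms with $n$-torsionfree cokernel, arXiv:2203.04436.
\bibitem{O} {\sc Y. Otake}, An approach to Martsinkovsky's invariant via Auslander's approximation theory, arXiv:2504.09505.
\end{thebibliography}

\end{document}
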